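\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\setC}{\mathbb C}
\newcommand{\setR}{\mathbb R}
\newcommand{\setZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cX}{\mathcal X}
\newcommand{\curlF}{\curl_{\mathrm{3D}}}
\newcommand{\bpm}{\begin{pmatrix}}
\newcommand{\epm}{\end{pmatrix}}

\title{Incomplete modes and divergent modal series\\ in closed lossless electromagnetic waveguides}
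\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the time-harmonic Maxwell equations in a straight waveguide with perfectly conducting walls. The filling is a general lossless linear material, given by a bounded, uniformly positive Hermitian $6\times6$ matrix which does not depend on the axial variable $z$. We prove that the modes need not be complete. For every frequency we construct an explicit bianisotropic filling of a coaxial cable which carries a nonzero field of size $O(e^{-cz^2})$ as $z\to+\infty$. All modal coefficients of this field vanish, and the closed span of the modes has infinite codimension. We also construct fillings arbitrarily close to vacuum whose modes are complete, but for which modal series diverge at every distance from the source, however the modes are ordered and grouped. Both effects require a coupling of transverse and axial field components, which we measure by an angle $\vartheta$. For every Lipschitz cross section and every measurable material the modes are complete if $\vartheta<\pi/4$, and modal series converge with parentheses beyond a finite distance if $\vartheta=0$.
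\end{abstract}

\section{Introduction}

The theory of closed electromagnetic waveguides starts from the premise that, away from sources, a field is a superposition of modes. Mode matching, radiation conditions and modal transparent boundary conditions are built on this premise. It is applied to general linear materials, including anisotropic and bianisotropic ones \cite{Barybin}. In this article we show that it is false in that generality, even for lossless materials.

For a homogeneous isotropic filling the premise follows from the spectral theorem. For a heterogeneous filling the modal eigenvalue problem is not selfadjoint. Completeness of the modes for scalar permittivity $\epsilon$ and permeability $\mu$ was proved, under various regularity assumptions, by Delitsyn \cite{Delitsyn}, Shestopalov and Smirnov \cite{SheSmi}, and Halla and Monk \cite{HallaMonk}. Recently Halla \cite{Halla} obtained a Riesz basis of modes for circular step index fibers of small contrast, and pointed out that basis properties should not be expected for general configurations. A basis is, however, more than many applications need. Transparent conditions with overlap \cite{BCFLP}, for instance, use the modes at a positive distance from the data. Two more basic questions therefore arise.
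\emph{Are the modes of a closed lossless waveguide always complete? Does the modal series of a field converge at least far from the source, or at least if the contrast is small?}

We answer both questions in the negative. There is a lossless coaxial cable which carries a nonzero field that decays faster than every mode, and whose modes span a subspace of infinite codimension. There are also cables with arbitrarily small contrast in which modal series diverge at every distance, for every ordering and every choice of parentheses. We know of no earlier example of either kind for a lossless electromagnetic waveguide. Our materials are piecewise analytic and have magnetoelectric coupling. We complement the examples by positive results for arbitrary measurable materials. These follow from classical tools \cite{DS,Markus} once the problem is written in the first order form of \cite{AAM}, and they show that neither effect can occur for scalar $\epsilon$ and $\mu$.

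The examples combine two mechanisms. First, the material is chosen such that the two helicities of the field see vacuum, sheared along the axis in opposite directions, in the sense of transformation optics \cite{WardPendry}. Second, one interface converts one helicity into the other and changes the angular index $m$ by one, as a $q$-plate does \cite{Marrucci}. The walls convert the helicity back without changing $m$. Each passage from $m$ to $m+1$ is then accompanied by a fixed axial displacement $\ell$. A field proportional to $e^{-\alpha z}$ picks up the weight $e^{-\ell\alpha m}$, which is an imaginary gauge field \cite{HatanoNelson} in the angular index. About $|\alpha|$ indices take part, so the weight varies by a factor $e^{c|\alpha|^2}$. No fixed propagation distance compensates for this.

Superexponential decay through a cascade of angular frequencies is known from the constructions of Meshkov \cite{Meshkov} and of Krymskii, Logunov and Pagano \cite{KLP}. There the coefficients are readjusted along the direction of decay at each step of the cascade, whereas ours do not depend on $z$. The use of quasimodes to exclude eigenfunction expansions goes back to Davies \cite{Davies}. To treat arbitrary groupings we add a continuity argument for approximate projections.

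In Section~\ref{sec:evp} we fix the setting and derive the first order formulation. In Section~\ref{sec:family} we define the materials and reduce Maxwell's equations to a recurrence in $m$. In Section~\ref{sec:recessive} we estimate a recessive solution of this recurrence and build the rapidly decaying field. Section~\ref{sec:quasi} deals with quasimodes at small contrast. The main result, Theorem~\ref{thm:main}, is stated and proved in Section~\ref{sec:main}.

\section{The modal eigenvalue problem}\label{sec:evp}

\subsection{Setting and assumptions}

Let $\Gamma\subset\setR^2$ be a bounded Lipschitz domain and let $\omega>0$ be fixed. Norms and scalar products of functions are those of $L^2$ over the cross section. We write $u=(E,H)\in\setC^2\otimes\setC^3$ and split $u$ into its transverse part $u_T=(E_T,H_T)$ and its axial part $u_3=(E_3,H_3)$. Maxwell's equations in $\Gamma\times\setR$ read
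\begin{equation}\label{eq:maxwell}
\sigma\curlF u=\omega Mu,\qquad \sigma:=\bpm0&i\\-i&0\epm ,
\end{equation}
and the tangential part of $E$ vanishes on the walls. Here $\sigma$ acts on the factor $\setC^2$, and $Mu$ is the pair of flux densities. Ordinary materials correspond to $M=\diag(\epsilon,\mu)$.

\begin{definition}
A \emph{lossless material} is a Hermitian, uniformly positive definite $M\in L^\infty(\Gamma;\setC^{6\times6})$. Its \emph{tilt angle} $\vartheta(M)\in[0,\pi/2)$ is the smallest $\vartheta$ such that almost everywhere
\[
|\langle Mv,v'\rangle|\le\sin\vartheta\,\langle Mv,v\rangle^{1/2}\langle Mv',v'\rangle^{1/2}
\quad\text{for all }v,v'\in\setC^6\text{ with }v_3=0,\ v'_T=0 .
\]
\end{definition}

Scalar $\epsilon,\mu$ have tilt angle zero. By Wielandt's inequality, $\vartheta(M)<\pi/4$ if the pointwise condition number of $M$ is bounded by a constant less than $3+2\sqrt2$.

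Set
\[
X:=H_0(\curl;\Gamma)\times H(\curl;\Gamma),\qquad Y:=H^1_0(\Gamma)\times H^1(\Gamma),
\]
and regard the transverse gradient $\nabla$ as a closed operator with domain $Y$. Let $R$ be the rotation by $\pi/2$ and $J:=\sigma\otimes R$. Then $J^*=J^{-1}=-J$ and $\nabla Y\subset X$. Moreover
\begin{equation}\label{eq:Xdom}
v\in X\iff Jv\in\dom\nabla^*,\qquad\text{and then}\quad\nabla^*Jv=\sigma\curl v .
\end{equation}

\subsection{Fields and modes}

On $\cD:=\{u\colon u_T\in X,\ u_3\in Y\}$ we define
\[
L(\alpha)u:=(-J\nabla u_3,\ \nabla^*Ju_T)-\omega Mu-\alpha\cJ u,\qquad \cJ u:=(Ju_T,0),\qquad\alpha\in\setC .
\]
The operator $L(0)$ is selfadjoint and $\cJ$ is skew-adjoint. Equation \eqref{eq:maxwell}, with the wall condition, is
\begin{equation}\label{eq:field}
\cJ\partial_zu+L(0)u=0 .
\end{equation}

\begin{definition}
A \emph{field} is a solution of \eqref{eq:field} which is $C^1$ in $z$ with values in $\cD$. A \emph{mode} with \emph{exponent} $\alpha$ is a nonzero field of the form $e^{-\alpha z}$ times a polynomial in $z$. The modes are \emph{complete} if the traces $v_T(0)$ of all modes $v$ span a dense subspace of $X$.
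\end{definition}

The exponents are thus the eigenvalues of the pencil $L$. Associated modes are included, and so are both directions of propagation. For two fields $u,v$, equation \eqref{eq:field} shows that
\begin{equation}\label{eq:flux}
\langle\cJ u(z),v(z)\rangle\quad\text{is independent of }z .
\end{equation}

\subsection{A first order formulation}

Following \cite{AAM} we define a boundedly invertible multiplication operator $B$ by
\begin{equation}\label{eq:B}
f=(u_T,(Mu)_3),\qquad Bf:=((Mu)_T,u_3).
\end{equation}
With $v=(u_T,0)$ and $v'=(0,u_3)$ we have $\langle Bf,f\rangle=\langle Mv,v\rangle+\langle Mv',v'\rangle+2\langle Mv',v\rangle$. Hence
\begin{equation}\label{eq:sector}
\Re\langle Bf,f\rangle\ge c\|f\|^2,\qquad|\arg\langle Bf,f\rangle|\le\vartheta(M).
\end{equation}
Let $D$ be the selfadjoint operator $Dh:=(\nabla h_3,\nabla^*h_T)$ in $L^2(\Gamma)^6$, and put
\[
T:=(\omega\cJ-D)B,\qquad \cX:=\{f\colon f_T\in X,\ \sigma\curl f_T=\omega f_3\}.
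\]
The space $\cX$ is closed in $L^2(\Gamma)^6$, and $f\mapsto f_T$ is an isomorphism from $\cX$ onto $X$. By \eqref{eq:Xdom} we have $\ran T\subset\cX$. Thus $(T-\alpha)^{-1}$ leaves $\cX$ invariant for $\alpha\ne0$. Let $T_\cX$ be the restriction of $T$ to $\cX$.

\begin{lemma}\label{lem:T}
Let $M$ be a lossless material and $\vartheta(M)<\vartheta'<\pi/2$.
\begin{enumerate}[(a)]
\item $\|(T-\alpha)^{-1}\|\le C/|\alpha|$ for all large $\alpha$ with $|\Im\alpha|\ge|\alpha|\sin\vartheta'$.
\item For each large $\Lambda$ there is a subspace of codimension at most $C\Lambda^2$ in which all $f\in\dom T\cap(\cX\cup\ran D)$ satisfy $\Lambda\|f\|\le C\|Tf\|$. In particular the resolvent of $T_\cX$ has singular values $O(n^{-1/2})$.
\item The root vectors of $T_\cX$ correspond under \eqref{eq:B} to the values at $z=0$ of the modes.
\item $L(\alpha)^{-1}$ is meromorphic in $\setC\setminus\{0\}$, with poles only at exponents, and
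$\|L(\alpha)^{-1}\|\le C(1+|\alpha|\,\|(T-\alpha)^{-1}\|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $\Im\langle(DB+\alpha)f,Bf\rangle=\Im(\alpha\langle f,Bf\rangle)$, so \eqref{eq:sector} gives $\|(DB+\alpha)f\|\ge c|\alpha|\|f\|$. The adjoint $B^*D$ is similar to $DB^*$, which obeys the same bound. Finally, $T+DB$ is bounded.

(b) By the Hodge decomposition on Lipschitz domains \cite{Picard}, $L^2(\Gamma)^6$ is the orthogonal sum of $\ran D$, of $J\nabla Y\times\{0\}$, and of a finite dimensional space. We require $f$ to be orthogonal to the last space. We also require it to be orthogonal to $(\nabla\phi,0)$, $(0,\phi)$ and $(J\nabla\phi,0)$ for all eigenfunctions $\phi$ of $\nabla^*\nabla$ with eigenvalue at most $\Lambda^2$. By Weyl's bound for the Dirichlet and Neumann Laplacians these are at most $C\Lambda^2$ conditions. Then
\[
f=Dh+(J\nabla\psi,0),\qquad\|h\|\le\|f\|/\Lambda,\qquad\|\psi\|\le\|\nabla\psi\|/\Lambda .
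\]
If $f\in\ran D$, then $\psi=0$. If $f\in\cX$, then $\|\nabla\psi\|^2=|\langle\nabla^*Jf_T,\psi\rangle|=\omega|\langle f_3,\psi\rangle|$, so $\|\nabla\psi\|\le\omega\|f\|/\Lambda$. In both cases
\[
c\|f\|^2\le|\langle Bf,f\rangle|\le\|DBf\|\|h\|+C\|f\|\|\nabla\psi\|\le C\Lambda^{-1}(\|Tf\|+\|f\|)\|f\| .
\]
This proves the inequality. The min-max principle gives the singular values.

(c) An exponential polynomial $u$ is a field if and only if $f(z)\in\cX$, $u_3(z)\in Y$ and $\partial_zf_T=\nabla u_3-\omega J(Mu)_T$. By \eqref{eq:Xdom} these conditions imply $Bf\in\dom D$. Elements of $\cX$ are determined by their transverse parts. So the conditions are equivalent to $\partial_zf=-T_\cX f$.

(d) Consider $L(\alpha)u=\omega p$ with $\alpha\neq0$. Put $f:=(u_T,(Mu+p)_3)$ and $p':=B^{-1}(p_T,0)-(0,p_3)$. Then $((Mu+p)_T,u_3)=B(f+p')$. As in (c), the equation is equivalent to $T(f+p')=\alpha f$, that is, to
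\[
(T-\alpha)(f+p')=-\alpha p' .
\]
This gives the bound. Let $K=(T-\alpha_0)^{-1}$ for some $\alpha_0\ne0$ in the resolvent set. Then $I+\alpha_0K=TK$ maps into $\cX$, so $K(I+\alpha_0K)$ is compact by (b). Therefore $(T-\alpha)^{-1}$ is meromorphic in $\setC\setminus\{0\}$. Its poles are eigenvalues, with eigenvectors in $\ran T\subset\cX$.
\end{proof}

\subsection{Modal series}

We call a field $u$ on $[0,\infty)$ \emph{evanescent} if $\|u(z)\|\le Ce^{-cz}$ for some $c>0$. Its Laplace transform satisfies
\begin{equation}\label{eq:laplace}
\hat u(\alpha):=\int_0^\infty e^{\alpha z}u(z)\,dz=L(\alpha)^{-1}\cJ u(0),
\end{equation}
and the right-hand side continues $\hat u$ meromorphically to $\setC$. Let $\Sigma$ be the set of exponents with positive real part. The \emph{modal component} of $u$ at $\lambda\in\Sigma$ is
\[
u_\lambda(z):=-\Res_{\alpha=\lambda}e^{-\alpha z}\hat u(\alpha).
\]
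It is zero or a mode with exponent $\lambda$. The \emph{modal series} $\sum_{\lambda\in\Sigma}u_\lambda$ is the usual asymptotic expansion of $u$ for $z\to\infty$, compare \cite{AN}. An \emph{exhaustion} is an increasing sequence of finite sets $\Sigma_n$ with union $\Sigma$. Every ordering of the modal series, with or without parentheses, corresponds to an exhaustion.

For $s>0$ let $\cC_s$ be the boundary of $\Omega_s:=\{\Re\alpha>s,\ |\arg\alpha|<\pi/4\}$, oriented by increasing imaginary part.

\section{A family of coaxial waveguides}\label{sec:family}

\subsection{The materials}

Our materials depend on three parameters $d,\kappa,\gamma>0$. In Sections~\ref{sec:family}--\ref{sec:quasi} constants may depend on $\omega,d,\kappa,\gamma$, but never on $\alpha$ or on the angular index $m$.

Let $\Gamma$ be the annulus $e^{-2d}<r<e^d$. We use the coordinates $x=\log r\in(-2d,d)$ and $y=\theta\in\setR/2\pi\setZ$. We write $u$ in the frame $(e_r,e_\theta,e_z)$ and pass to the helicity components
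\[
F=(F^+,F^-):=rZu,\qquad Z:=\frac1{\sqrt2}\bpm1&i\\-1&i\epm\otimes\diag(1,1,r^{-1}).
\]
Let $\sigma_3:=\diag(1,-1)$, and let $\curl_{xyz}$ be the Cartesian curl in the variables $(x,y,z)$. For $M=Z^*NZ$ the formula for the curl in cylindrical coordinates gives
\[
\sigma_3\curl_{xyz}F-\omega NF=r(Z^*)^{-1}(\sigma\curlF u-\omega Mu).
\]
The wall condition says that the $y$ and $z$ components of $F^+$ and $F^-$ agree at $x=-2d$ and $x=d$. These changes of variables are bounded isomorphisms and preserve the tilt angle. We keep the symbols $L(\alpha)$, $\cJ$ and $\cD$ in the new variables, and use the measure $dx\,dy$.

The line $x=0$ separates two layers. We set
\[
\tau:=\kappa,\quad s:=0\quad\text{for }x<0,\qquad\qquad\tau:=-2\kappa,\quad s:=\gamma(1-x/d)\quad\text{for }x>0,
\]
and
\[
G(\tau):=\bpm1&0&-\tau\\0&1&0\\-\tau&0&1+\tau^2\epm,\quad N_0:=\diag(G(\tau),G(-\tau)),\quad
g:=\bpm\cosh s&e^{-iy}\sinh s\\e^{iy}\sinh s&\cosh s\epm .
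\]
The matrix $g$ acts on the factor $\setC^2$ and equals $I$ on both walls. In each layer we define
\begin{equation}\label{eq:N}
N:=g^*N_0g-\frac1\omega\Big((g^*\sigma_3\partial_xg)\otimes(e_x\times)+(g^*\sigma_3\partial_yg)\otimes(e_y\times)\Big),\qquad M:=Z^*NZ .
\end{equation}
Since $g^*\sigma_3g=\sigma_3$, both factors of each tensor product are skew-Hermitian. So $N$ is Hermitian. Furthermore $N_0$ is positive definite, and $N\to N_0$ uniformly as $\gamma\to0$. \emph{We always take $\gamma>0$ so small that $M$ is a lossless material.} By the product rule, $V:=gF$ satisfies in each layer
\begin{equation}\label{eq:gauge}
\sigma_3\curl_{xyz}F-\omega NF=g^*(\sigma_3\curl_{xyz}V-\omega N_0V).
\end{equation}
The matrices $g^{\pm1}$ and $N$ have the form $e^{-iy\sigma_3/2}C(x)e^{iy\sigma_3/2}$. Hence they couple only neighbouring Fourier coefficients in $y$. In particular they, and $L(\alpha)$, act on formal series $\sum_mF_m(x)e^{imy}$.

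\subsection{Reduction to a recurrence}

Put $a:=4d$, $\ell:=a\kappa$ and $\nu:=2+|m|+|\alpha|$. We define
\[
K_m:=\frac1\omega\bpm i\alpha m&\omega^2-m^2\\-\alpha^2-\omega^2&-i\alpha m\epm,\qquad
A_m:=\frac1{\sinh\gamma}\bpm-\cosh\gamma\;e^{aK_m}&e^{-aK_m/2}\\-e^{aK_m}&\cosh\gamma\;e^{-aK_m/2}\epm .
\]
The $4\times4$ matrices $A_m$ are entire in $\alpha$, invertible, and independent of $\kappa$. We have $K_m^2=k_m^2I$, where $k_m^2=m^2-\alpha^2-\omega^2$ and $\Re k_m\ge0$. The formula $e^{xK_m}=\cosh(xk_m)+K_m\sinh(xk_m)/k_m$ yields
\begin{equation}\label{eq:Abound}
\|A_m\|\le C\nu^2e^{a\Re k_m}.
\end{equation}
We consider the recurrence
\begin{equation}\label{eq:rec}
\xi_{m+1}=e^{-\ell\alpha}A_m\xi_m,\qquad m\in\setZ .
\end{equation}
For a Fourier coefficient $V_m=(V_m^+,V_m^-)$ let $w_m^\pm(x)\in\setC^2$ consist of the $y$ and $z$ components of $V_m^\pm$. We call $(w_m^-(0-),w_m^-(0+))\in\setC^4$ the \emph{data} of $V_m$.

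\begin{lemma}\label{lem:rec}
There are linear maps $\cE_m(\alpha)$ from $\setC^4$ to the piecewise $C^1$ functions of $x$, entire in $\alpha$ and of norm at most $e^{C\nu}$, such that $\cE_m\xi$ has data $\xi$ and the following holds.
\begin{enumerate}[(a)]
\item If $(\xi_m)$ solves \eqref{eq:rec}, then every term of the formal series $F=g^{-1}\sum_m(\cE_m\xi_m)e^{imy}$ lies in $\cD$, and $L(\alpha)F=0$ coefficientwise.
\item Let $F\in\cD$, $j=L(\alpha)F$ and $V=gF$, and let $\xi_m$ be the data of $V_m$. Then $|\xi_m|\le e^{C\nu}(\|F\|+\|j\|)$ and
\[
|\xi_{m+1}-e^{-\ell\alpha}A_m\xi_m|+\|V_m-\cE_m\xi_m\|\le e^{C\nu}\big(\|j_{m-1}\|+\|j_m\|+\|j_{m+1}\|\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:gauge} the homogeneous equations in the layers are $\curl_{xyz}V^\pm=\pm\omega G(\pm\tau)V^\pm$. Insert the dependence $e^{imy-\alpha z}$. The first component gives
\[
V_x^\pm=\pm\tau V_z^\pm\pm\omega^{-1}(imV_z^\pm+\alpha V_y^\pm),
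\]
and the other two become
\begin{equation}\label{eq:ode}
\partial_xw_m^\pm=\pm(K_m-\alpha\tau)w_m^\pm .
\end{equation}
Given the data, we solve for $w^-_m$ from the interface to the two walls. There we set $w_m^+=w_m^-$ and solve for $w_m^+$ back to the interface. This defines $\cE_m$, and it gives
\begin{equation}\label{eq:loop}
w_m^+(0-)=e^{-\ell\alpha}e^{aK_m}w_m^-(0-),\qquad w_m^+(0+)=e^{-\ell\alpha}e^{-aK_m/2}w_m^-(0+).
\end{equation}
The tangential part of $F=g^{-1}V$ is continuous at $x=0$ if and only if, for all $m$,
\[
\bpm w_m^+(0+)\\w_{m+1}^-(0+)\epm=\bpm\cosh\gamma&\sinh\gamma\\\sinh\gamma&\cosh\gamma\epm\bpm w_m^+(0-)\\w_{m+1}^-(0-)\epm .
\]
This is equivalent to
\[
\bpm w_{m+1}^-(0-)\\w_{m+1}^-(0+)\epm=\frac1{\sinh\gamma}\bpm-\cosh\gamma&1\\-1&\cosh\gamma\epm\bpm w_m^+(0-)\\w_m^+(0+)\epm .
\]
Together with \eqref{eq:loop} this is \eqref{eq:rec}, which proves (a).

In (b), equation \eqref{eq:ode} acquires a right-hand side of norm at most $C\nu\|((g^*)^{-1}j)_m\|$. The wall and interface conditions are unchanged. The one-dimensional trace inequality gives the first estimate, and variation of constants gives the second.
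\end{proof}

\section{Properties of the recurrence}\label{sec:recessive}

\subsection{A recessive solution}

\begin{lemma}\label{lem:recessive}
There are nowhere vanishing holomorphic functions $\Theta_m\colon\{\Re\alpha>0\}\to\setC^4$, $m\in\setZ$, with $\Theta_{m+1}=A_m\Theta_m$, such that for $\alpha=t+i\eta$
\begin{equation}\label{eq:Theta}
\log|\Theta_m(\alpha)|\le a\Big(2t^2-2\eta^2+\frac\pi2t|\eta|+b_m\Big)+C\nu\log\nu,\qquad
b_m:=\begin{cases}\frac{m^2}2+m|\eta|,&m\ge0,\\[2pt]-\frac{m^2}2+|m|t,&m<0.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
\emph{1.\ step: the dominant direction.}\quad
We use an argument of Poincar\'e--Perron type, uniformly in $\alpha$. For $m\le-2$ let $P_m:=\left(\begin{smallmatrix}1&0\\i\alpha/m&\omega/m\end{smallmatrix}\right)$, and define $P_{-1}$ by the same formula. Then
\[
P_m^{-1}K_mP_m=\bpm i\alpha\omega/m&\omega^2/m-m\\\alpha^2/m-m&-i\alpha\omega/m\epm,\qquad
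P_{m+1}^{-1}P_m=\bpm1&0\\i\alpha/(\omega m)&1+1/m\epm .
\]
Let $m=-n$, where $n\to\infty$ and $\alpha/n\to0$. Then $k_n/n\to1$ and $P_m^{-1}K_mP_m/k_n\to\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. We let $P_m$ act on both halves of $\setC^4$ and obtain
\[
\tilde A_n:=-\tanh\gamma\;e^{-ak_n}P_{-n+1}^{-1}A_{-n}P_{-n}\longrightarrow\bpm\Pi_0&0\\\Pi_0/\cosh\gamma&0\epm,\qquad\Pi_0:=\frac12\bpm1&1\\1&1\epm .
\]
The limit is an idempotent of rank one. Write it as $v\mapsto l(v)v_*$ with $l(v_*)=1$, and let $\mathcal B:=\{v\colon l(v)=1,\ |v-v_*|\le1\}$. We can choose an integer $\Lambda\ge2$ such that, for $n\ge\Lambda$ and $|\alpha|<n/\Lambda$, the root $k_n$ is holomorphic, $|l(\tilde A_nv)-1|\le\frac12$ on $\mathcal B$, and
\[
\Phi_n(v):=\tilde A_nv/l(\tilde A_nv)
\]
maps $\mathcal B$ into itself with Lipschitz constant $\frac12$. The limits $v_n:=\lim_{n'\to\infty}\Phi_{n+1}\circ\dots\circ\Phi_{n'}(v_*)\in\mathcal B$ are then holomorphic in $\alpha$. On $|\alpha|<n/\Lambda$ they satisfy
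\[
\tilde A_nv_n=e^{h_n}v_{n-1}
\]
with a holomorphic function $h_n$, $|h_n|\le1$.

\emph{2.\ step: normalization.}\quad
Put $\zeta:=\alpha^2+\omega^2$ and $h_j:=0$ for $j<\Lambda$. We introduce the polynomials
\[
p_j(\alpha):=a\Big(j-\frac\zeta{2j}\Big)+h_j(0)+h_j'(0)\alpha,\qquad j\ge1 .
\]
Cauchy's estimate gives $|h_j'(0)|\le\Lambda/j$. The Schwarz lemma gives $|h_j(\alpha)-h_j(0)-h_j'(0)\alpha|\le3\Lambda^2|\alpha|^2/j^2$ for $|\alpha|<j/\Lambda$. So for $n\ge\Lambda$ and $|\alpha|<n/\Lambda$ we may define
\[
\theta_{-n}:=(-\tanh\gamma)^n\exp\Big(\sum_{j>n}(ak_j+h_j-p_j)-\sum_{j=1}^np_j\Big)P_{-n}v_n\ne0 .
\]
These vectors satisfy $A_{-n}\theta_{-n}=\theta_{-n+1}$ wherever both are defined. Hence they extend to a solution of $\theta_{m+1}=A_m\theta_m$, $m\in\setZ$, which is entire in $\alpha$ and vanishes nowhere.

To estimate $\theta_m(\alpha)$ we start at $-n$ with $n=\lceil\Lambda\nu\rceil$ and apply \eqref{eq:Abound}. The terms containing $h_j$, and all prefactors, contribute $O(\nu\log\nu)$ to the logarithm. Therefore
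\[
\log|\theta_m|\le a(\Psi+S_m)+C\nu\log\nu,\qquad\Psi:=\sum_{j\ge1}\Re\Big(k_j-j+\frac\zeta{2j}\Big),
\]
where $S_m:=\sum_{j=0}^{m-1}\Re k_j$ for $m\ge0$ and $S_m:=-\sum_{j=m}^{-1}\Re k_j$ for $m<0$.

\emph{3.\ step: the two sums.}\quad
The function $(\Re\sqrt w)^2=(|w|+\Re w)/2$ is subadditive, nondecreasing in $\Re w$, and at least $\Re w$. It follows that
\begin{equation}\label{eq:Rek}
|j|-t-\omega\le\Re k_j\le|j|+|\eta| .
\end{equation}
Hence $S_m\le b_m+C\nu$.

The function $s\mapsto\Re\sqrt{s^2-\zeta}-s$ has total variation $O(|\zeta|^{1/2})$ on $(0,\infty)$. Indeed, its first term is monotone, and for $s\ge2|\zeta|^{1/2}$ the derivative of the function is $O(|\zeta|s^{-2})$. Up to an error $O(\nu)$ we may thus replace $\sum_{j=1}^n\Re(k_j-j)$ by the real part of
\[
\int_0^n\big(\sqrt{s^2-\zeta}-s\big)\,ds=\frac\zeta4\log(-\zeta)-\frac\zeta4-\frac\zeta2\log(2n)+o(1),\qquad n\to\infty .
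\]
So $\Psi=\Re\big(\frac\zeta4\log(-\zeta)+c_0\zeta\big)+O(\nu)$ with an absolute constant $c_0\in\setR$. This real part is continuous across the cut. Replacing $\zeta$ by $\alpha^2$ changes it by $O(\log\nu)$. For $t>0$ we have
\[
\Re\Big(\frac{\alpha^2}4\log(-\alpha^2)\Big)=\Re\Big(\frac{\alpha^2}2\log\alpha\Big)+\frac\pi2t|\eta| .
\]
Hence $\Theta_m:=\exp\big(a(2-c_0)\alpha^2-\frac a2\alpha^2\log\alpha\big)\theta_m$ satisfies \eqref{eq:Theta}.
\end{proof}

\subsection{A field with Gaussian decay}

For fixed $\alpha$ the bound \eqref{eq:Theta} permits Gaussian growth as $m\to+\infty$, so the corresponding formal series need not be a mode. We integrate over $\alpha$ before we sum over $m$.

\begin{proposition}\label{prop:gauss}
Let $d>0$ and $\kappa\ge3$. The waveguide \eqref{eq:N} carries a field $u$ on $\setR$ which vanishes on no interval and satisfies $\|u(z)\|\le Ce^{-cz^2}$ for $z\ge0$, with some $c>0$.
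\end{proposition}

\begin{proof}
The vectors $\xi_m(\alpha):=e^{-\ell\alpha m}\Theta_m(\alpha)$ solve \eqref{eq:rec}. Set
\[
V_m(\cdot,z):=\int_\setR e^{-\alpha z}\,\cE_m(\alpha)\xi_m(\alpha)\,d\eta,\qquad\alpha=t+i\eta .
\]
By \eqref{eq:Theta} the integrand has Gaussian decay in $\eta$. By Cauchy's theorem the integral is independent of $t>0$. We choose $t=s+\max\{m,0\}/2$ with $s\ge1$.

Up to $O(\nu\log\nu)$, the quantity $a^{-1}\log\|\cE_m\xi_m\|$ is at most
\[
2t^2-2\eta^2+\frac\pi2t|\eta|+b_m-\kappa mt .
\]
The terms containing $s$ are $O(s(s+|m|+|\eta|))$. Since $\kappa\ge3$, the other terms add up to at most
\[
-\frac{m^2}2+\Big(1+\frac\pi4\Big)m|\eta|-2\eta^2\quad\text{if }m\ge0,\qquad\quad-\frac{m^2}2-2\eta^2\quad\text{if }m<0 .
\]
Both quadratic forms are negative definite, because $(1+\pi/4)^2<4$. By Young's inequality,
\[
\|\cE_m(\alpha)\xi_m(\alpha)\|\le Ce^{-c(m^2+\eta^2)+C_1s^2}
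\]
on these lines, in the piecewise $C^1$ norm and with constants independent of $s$.

Taking $s=1$ we see that $F:=g^{-1}\sum_mV_me^{imy}$ converges locally uniformly in $z\in\setR$. The same holds, in each layer, for its first $x$ derivative and for all derivatives in $y$ and $z$. Each Fourier coefficient of the equation and of the interface condition involves finitely many $V_m$, for which we may use a common line of integration. So $F$ is a field by Lemma~\ref{lem:rec}(a).

For $z\ge0$ we have $\|F(z)\|\le Ce^{C_1s^2-sz}$. The choice $s=1+z/(2C_1)$ gives Gaussian decay. Finally, the data of $V_0(\cdot,z)$ are $e^{-tz}$ times the Fourier transform of $\eta\mapsto\Theta_0(t+i\eta)$. This is a nonzero real analytic function of $z$.
\end{proof}

\section{Quasimodes at small contrast}\label{sec:quasi}

In this section we assume that
\begin{equation}\label{eq:small}
0<\kappa\le10^{-7},\qquad\|N-I\|_{L^\infty}\le4\kappa .
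\end{equation}
Since $\|N_0-I\|_{L^\infty}\le3\kappa$, the second condition holds for small $\gamma$. We take $\alpha=t$ real and large, and write $|L(t)|:=(L(t)^*L(t))^{1/2}$.

\begin{proposition}\label{prop:gap}
Assume \eqref{eq:small} and let $\rho=\rho(t):=e^{-\ell t^2}$. For all large $t$ the spectrum of $|L(t)|$ meets $[0,\rho)$ and does not meet $[\rho,\rho^{1/2}]$. The spectral projection $\Pi(t)\ne0$ of $|L(t)|$ for $[0,\rho)$ is norm continuous in $t$.
\end{proposition}

\begin{proof}
Let $n:=\lceil(1+16\kappa)t\rceil$, and let $\chi_\pm$ be the projections onto the Fourier indices with $\pm m\ge n$.

\emph{1.\ step: the indices $|m|\ge n$.}\quad
Let $L_{\rm vac}$ be the operator $L(t)$ with $N$ replaced by $I$. It commutes with $\chi_\pm$. Continue $F^+$ to $d<x<4d$ by $(-F^-_x,F^-_y,F^-_z)(2d-x)$. This identifies $L_{\rm vac}$ unitarily with $\curl_{xyz}-\omega$ on functions which are $6d$-periodic in $x$. The symbol of this operator is $iq\times{}-\omega$, where $q=(q_1,m,it)$ and $q_1\in\setR$. Its inverse is
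\[
\frac{\omega+iq\times{}-\omega^{-1}qq^\top}{q_1^2+m^2-t^2-\omega^2}.
\]
Consequently
\[
\limsup_{t\to\infty}\,\omega\big\|(L_{\rm vac}|_{\ran\chi_\pm})^{-1}\big\|\le\frac{(1+16\kappa)^2+1}{(1+16\kappa)^2-1}<\frac1{8\kappa}.
\]
By \eqref{eq:small} and a Neumann series, $\chi_\pm L(t)\chi_\pm$ is invertible on $\ran\chi_\pm$, uniformly for large $t$.

\emph{2.\ step: the indices $|m|\le n+3$.}\quad
Here $\Re k_m=0$ if $|m|\le t$. For the remaining indices, of which there are at most $32\kappa t+10$, we have $\Re k_m\le8\sqrt\kappa\,t$. By \eqref{eq:Abound}, any product of consecutive matrices $A_m$ in this range is bounded by
\[
\Xi:=\exp\big(256\sqrt\kappa\,\ell t^2+Ct\log t\big).
\]
We allow $C$ to grow from line to line, so that $\Xi$ absorbs factors $e^{Ct}$. For large $t$ we have $\Xi\le\rho^{-1/4}$.

Let $(\xi'_m)$ solve \eqref{eq:rec}, and let $F'$ be the formal solution of Lemma~\ref{lem:rec}(a). Suppose that $\tilde F:=\sum_{m<n}F'_me^{imy}$ converges in $\cD$. Only $F'_{n-1}$ and $F'_n$ contribute to $L(t)\tilde F$, and they do so through the bounded matrix $N$. Between $-n$ and $n$ the recurrence gains the factor $e^{-2\ell tn}\le\rho^2$. Hence
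\begin{equation}\label{eq:trunc}
\|L(t)\tilde F\|+\|F'_{n-1}\|\le\Xi\rho^2|\xi'_{-n}| .
\end{equation}

\emph{3.\ step: existence of small spectrum.}\quad
Take $\xi'_m=e^{-\ell tm}\Theta_m(t)$. By \eqref{eq:Theta} the series $\tilde F$ converges in $\cD$, and it is nonzero. Lemma~\ref{lem:rec}(b) gives $|\xi'_{-n}|\le e^{Ct}(\|\tilde F\|+\|L(t)\tilde F\|)$. With \eqref{eq:trunc} we obtain $\|L(t)\tilde F\|<\rho\|\tilde F\|$.

\emph{4.\ step: improvement of quasimodes.}\quad
Let $F\in\cD$ and $j=L(t)F$. We claim that there is $\tilde F\in\cD$ with
\begin{equation}\label{eq:improve}
\|L(t)\tilde F\|\le\Xi\rho^2(\|F\|+\|j\|),\qquad\|F-\tilde F\|\le\Xi(\|j\|+\rho^2\|F\|).
\end{equation}
The function $F^1:=(\chi_-L(t)\chi_-)^{-1}\chi_-j$ satisfies $\|F^1\|+\|L(t)F^1\|\le C\|j\|$. After subtracting it from $F$ we may assume $\chi_-j=0$.

Let $\xi_m$ be the data of $(gF)_m$, and let $(\xi'_m)$ solve \eqref{eq:rec} with $\xi'_{-n}=\xi_{-n}$. By Lemma~\ref{lem:rec}(b) we have $F'_m=F_m$ for $m\le-n-2$. The same lemma and forward iteration of the recurrence give $\|F_m-F'_m\|\le\Xi\|j\|$ for $-n-1\le m\le n$. So the truncation $\tilde F$ of $F'$ lies in $\cD$, and \eqref{eq:trunc} gives the first bound in \eqref{eq:improve}. For the second bound it remains to estimate $\chi_+F$. By the first step and \eqref{eq:trunc},
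\[
\|\chi_+F\|\le C(\|j\|+\|F_{n-1}\|)\le\Xi(\|j\|+\rho^2\|F\|).
\]

\emph{5.\ step: the gap.}\quad
Suppose that $s\in[\rho,\rho^{1/2}]$ belongs to the spectrum of $|L(t)|$. Choose a unit vector $F$ in the spectral subspace for $[s/2,2s]$. For large $t$, \eqref{eq:improve} gives $\|F-\tilde F\|\le\frac12$. The component of $\tilde F$ in this subspace then has norm at least $\frac12$. Therefore
\[
\rho/4\le s/4\le\|L(t)\tilde F\|\le2\rho^{7/4},
\]
which is impossible for large $t$.

Finally, the selfadjoint operator $\left(\begin{smallmatrix}0&L(t)^*\\L(t)&0\end{smallmatrix}\right)$ depends on $t$ through a bounded, norm continuous perturbation, and $\pm\rho(t)$ lie in its resolvent set. So its spectral projection for $(-\rho,\rho)$ is norm continuous. The first diagonal block of this projection is $\Pi(t)$.
\end{proof}

\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:main}
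Let $\omega>0$.
\begin{enumerate}[I.]
\item On every annulus $\Gamma$ there is a piecewise analytic lossless material whose modes are not complete. The closed span of the traces $v_T(0)$ of all modes has infinite codimension, both in $X$ and in $L^2(\Gamma)^4$. There is a nonzero evanescent field with $\|u(z)\|\le Ce^{-cz^2}$, and all its modal components vanish.
\item For every $\delta>0$ there are an annulus $\Gamma$ and a piecewise analytic lossless material with $\|M-I\|_{L^\infty}<\delta$ which has the following property. The modes are complete, but for every exhaustion $(\Sigma_n)$ there is an evanescent field $u$ with
\[
\sup_n\Big\|\sum_{\lambda\in\Sigma_n}u_\lambda(z)\Big\|=\infty\qquad\text{for every }z\ge0 .
\]
\item Let $\Gamma$ be any bounded Lipschitz domain and $M$ any lossless material with $\vartheta(M)<\pi/4$. Then the modes are complete.
\item If moreover $\vartheta(M)=0$, then there are $z_0\ge0$ and numbers $x_n\to\infty$ such that every evanescent field satisfies
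\[
u(z)=\lim_{n\to\infty}\sum_{\lambda\in\Sigma,\ \Re\lambda<x_n}u_\lambda(z)\quad\text{in }\cD\qquad\text{for every }z>z_0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{I.}\quad
A dilation only changes $\omega$, so we may assume that $\Gamma$ is the annulus of Section~\ref{sec:family}. Take $\kappa=3$, and let $u$ be the field of Proposition~\ref{prop:gauss}. Its Laplace transform is entire, so all $u_\lambda$ vanish.

A mode $v$ grows at most exponentially. We apply \eqref{eq:flux} to $u(z'+\cdot)$ and $v$, and let $z\to\infty$. This gives
\[
\langle Ju_T(z'),v_T(0)\rangle=0\qquad\text{for all }z'\in\setR\text{ and all modes }v .
\]
It remains to see that the vectors $u_T(z')$ span an infinite dimensional space. Otherwise the corresponding vectors $f(z')\in\cX$ from \eqref{eq:B} span a finite dimensional space. As in Lemma~\ref{lem:T}(c) we have $\partial_zf=-Tf$, so this space is invariant under $T$. Then $f$ is a nonzero exponential polynomial, which contradicts its decay. Hence the codimension in $L^2(\Gamma)^4$ is infinite. Since $X$ is dense in $L^2(\Gamma)^4$, the same holds in $X$.

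\medskip\emph{III.}\quad
We use the following theorem of Keldysh type \cite[Cor.~XI.9.31]{DS}. Suppose that a densely defined operator in a Hilbert space has a resolvent in the Schatten class of order $p$. Suppose also that the resolvent is $O(1/|\alpha|)$ at infinity along finitely many rays which divide the plane into angles less than $\pi/p$. Then the root vectors span a dense subspace.

Choose $\vartheta'\in(\vartheta(M),\pi/4)$, and take the rays with arguments $\pm\vartheta'$, $\pm\pi/2$ and $\pi\pm\vartheta'$. All angles between neighbouring rays are less than $\pi/2$. By Lemma~\ref{lem:T}(a),(b) the theorem applies to $T_\cX$, with $p>2$ close to $2$. Here the domain is dense because of the resolvent bound. Lemma~\ref{lem:T}(c) gives the claim.

\medskip\emph{II.}\quad
Choose first $d$, then $\kappa$, and then $\gamma$ so small that \eqref{eq:small} holds and $\|M-I\|_{L^\infty}<\delta$. Then $\vartheta(M)<\pi/4$, so the modes are complete by III. We work in the variables of Section~\ref{sec:family}.

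By Lemma~\ref{lem:T} we can fix $s$ such that $\cC_s$ contains no exponent and $L(\alpha)^{-1}$ is bounded on $\cC_s$. For $z>0$ set
\[
S(z):=\frac1{2\pi i}\int_{\cC_s}e^{-\alpha z}L(\alpha)^{-1}\,d\alpha,\qquad
S_n(z):=-\sum_{\lambda\in\Sigma_n\cap\Omega_s}\Res_{\alpha=\lambda}e^{-\alpha z}L(\alpha)^{-1}.
\]
Formula \eqref{eq:laplace} holds for every mode $v$, first for very negative $\Re\alpha$, and $\hat v$ is rational. Hence $S(z)\cJ v(0)$ equals $v(z)$ if the exponent of $v$ lies in $\Omega_s$, and it equals $0$ otherwise. The same is true for $S_n$, with $\Sigma_n\cap\Omega_s$ in place of $\Omega_s$. Since $S_n(\cdot)j$ is a sum of modes for every $j$, we get
\begin{equation}\label{eq:semigroup}
S(z')\cJ S_n(z)=S_n(z')\cJ S_n(z)=S_n(z+z').
\end{equation}

\emph{We claim that $\sup_n\|S_n(z)\|=\infty$ for every $z>0$.} Suppose that this fails for some $z$, and put $Q:=S(z)\cJ$ and $Q_n:=S_n(z)\cJ$. The $Q_n$ are uniformly bounded and act only on transverse parts. By completeness, $Q_n\to Q$ strongly. For $F\in\cD$ we have
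\begin{equation}\label{eq:resid}
L(\alpha)^{-1}\cJ F=\frac{F-L(\alpha)^{-1}L(t)F}{t-\alpha},\qquad L(t)L(\alpha)^{-1}\cJ F=\cJ L(\alpha)^{-1}L(t)F .
\end{equation}
For large real $t$ these identities give
\begin{equation}\label{eq:Qest}
\|QF-e^{-tz}F\|\le C\|L(t)F\|,\qquad\|L(t)Q_nF\|\le C\|L(t)F\|,
\end{equation}
with $C$ independent of $n$ and $t$.

Let $\Pi=\Pi(t)$ and $\rho$ be as in Proposition~\ref{prop:gap}, and define
\[
q_n(t):=e^{tz}\,\Pi Q_n\Pi .
\]
By \eqref{eq:Qest} we have $\|L(t)Q_n\Pi\|\le C\rho$. The gap in the spectrum of $|L(t)|$ then yields $\|(I-\Pi)Q_n\Pi\|\le C\rho^{1/2}$. By \eqref{eq:semigroup} and \eqref{eq:Qest}, also $Q_n^2\Pi=QQ_n\Pi=e^{-tz}Q_n\Pi+O(\rho)$. Altogether
\[
\|q_n(t)^2-q_n(t)\|\le Ce^{2tz-\ell t^2/2}<\tfrac14\qquad\text{for all }n\text{ and all }t\ge t_0,
\]
if $t_0$ is large. In particular $\|q_n(t)\|\ne\frac12$ for $t\ge t_0$.

Take a unit vector $F\in\ran\Pi(t_0)$. As $n\to\infty$,
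\[
q_n(t_0)F\to e^{t_0z}\Pi QF=F+O(e^{t_0z-\ell t_0^2}).
\]
For $t_0$ large enough we can thus fix $n$ with $\|q_n(t_0)\|>\frac12$. For this $n$, the first identity in \eqref{eq:resid} gives $\|Q_n\Pi(t)\|\le C_n\rho(t)$ as soon as $t$ is far from the finite set $\Sigma_n$. Hence $q_n(t)\to0$ as $t\to\infty$. Since $q_n$ is norm continuous, its norm takes the value $\frac12$. This contradiction proves the claim.

By the uniform boundedness principle and Baire's theorem there is $j\in L^2$ with $\sup_n\|S_n(k)j\|=\infty$ for all $k\in\mathbb N$. By \eqref{eq:semigroup} the same holds with $k$ replaced by any $z>0$. The function $u(z):=S(z+1)j$ is an evanescent field, and outside $\overline{\Omega_s}$
\[
\hat u(\alpha)=\frac1{2\pi i}\int_{\cC_s}\frac{e^{-\alpha'}L(\alpha')^{-1}j}{\alpha'-\alpha}\,d\alpha' .
\]
The continuation of $\hat u$ into $\Omega_s$ differs from $e^{-\alpha}L(\alpha)^{-1}j$ by a holomorphic function. Therefore $\sum_{\lambda\in\Sigma_n}u_\lambda(z)=S_n(z+1)j$, and II follows.

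\medskip\emph{IV.}\quad
We open a spectral gap by a perturbation of finite rank, following Markus and Matsaev \cite[Ch.~1]{Markus}. Now $B$ is Hermitian. In the equivalent scalar product $\langle B\cdot,\cdot\rangle$ the operator $T_0:=-DB$ is selfadjoint, and $b:=\|T-T_0\|$ is finite.

By Lemma~\ref{lem:T}(b), the spectral subspace of $T_0$ for $[r/2,3r]$ has dimension at most $Cr^2$. So for large $r$ there is $x\in[r,2r]$ such that the spectral projection $P$ of $T_0$ for $[x-32b,x+32b]$ has rank at most $Cr$. The operator $T_1:=T+64bP$ satisfies $\|(T_1-\alpha)^{-1}\|\le1/b$ for $|\alpha-x|\le30b$. On this disc
\[
T-\alpha=(I-K(\alpha))(T_1-\alpha),\qquad K(\alpha):=64bP(T_1-\alpha)^{-1},
\]
where $K$ has norm at most $64$ and rank at most $Cr$. So $\Delta:=\det(I-K)$ satisfies $|\Delta|\le e^{Cr}$, and $\|(I-K)^{-1}\|\le e^{Cr}/|\Delta|$.

For $|\Im\alpha|\ge2b$ we have $\|(T-\alpha)^{-1}\|\le1/b$. At $\alpha_0:=x+2ib$ the formula $(I-K)^{-1}=I+64bP(T-\alpha_0)^{-1}$ therefore gives $|\Delta(\alpha_0)|\ge e^{-Cr}$. By the minimum modulus theorem \cite[Ch.~I, Thm.~11]{Levin}, $|\Delta|\ge e^{-Cr}$ holds on $|\alpha-\alpha_0|\le5b$, with a larger $C$, outside discs whose radii add up to at most $b/2$. Some line $\Re\alpha=x'$ with $|x'-x|\le b$ avoids these discs. By Lemma~\ref{lem:T}(d) we obtain $z_0$ and $x_n\to\infty$ such that
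\[
\|L(\alpha)^{-1}\|\le e^{z_0x_n}\qquad\text{on }\cC_{x_n}.
\]

Let $u$ be evanescent. By \eqref{eq:resid} with $t=0$ and Lemma~\ref{lem:T}, $\hat u(\alpha)=O(1/|\alpha|)$ for $\pi/4\le|\arg\alpha|\le\pi/2$. So we may deform the Laplace inversion integral from the imaginary axis to $\cC_{x_n}$. This gives
\[
u(z)-\sum_{\lambda\in\Sigma,\ \Re\lambda<x_n}u_\lambda(z)=\frac1{2\pi i}\int_{\cC_{x_n}}e^{-\alpha z}L(\alpha)^{-1}\cJ u(0)\,d\alpha .
\]
For $z>z_0$ the right-hand side tends to zero. It does so in $\cD$, because $L(0)L(\alpha)^{-1}=I+\alpha\cJ L(\alpha)^{-1}$.
\end{proof}

\begin{remark}
Parts III and IV cover all scalar $\epsilon,\mu\in L^\infty(\Gamma)$ with positive lower bounds, at every frequency. Part II shows that the hypothesis $\vartheta=0$ in IV cannot be replaced by any smallness condition on $\vartheta$ or on the contrast.

Two questions are not settled here. The tilt angle of the example in I tends to $\arctan6$ as $\gamma\to0$, and we do not know whether $\pi/4$ is the exact threshold for completeness among lossless materials. Moreover, the materials \eqref{eq:N} are bianisotropic. We do not know whether I or II can occur for $M=\diag(\epsilon,\mu)$ with matrix valued $\epsilon$ and $\mu$.
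\end{remark}

\begin{thebibliography}{99}

\bibitem{AN} S.~Agmon and L.~Nirenberg. Properties of solutions of ordinary differential equations in Banach space. \emph{Comm. Pure Appl. Math.} 16 (1963), 121--239.

\bibitem{AAM} P.~Auscher, A.~Axelsson and A.~McIntosh. Solvability of elliptic systems with square integrable boundary data. \emph{Ark. Mat.} 48 (2010), 253--287.

\bibitem{Barybin} A.~A. Barybin. Modal expansions and orthogonal complements in the theory of complex media waveguide excitation by external sources for isotropic, anisotropic, and bianisotropic media. \emph{Progress In Electromagnetics Research} 19 (1998), 241--300.

\bibitem{BCFLP} A.-S. Bonnet-Ben Dhia, L.~Chesnel, S.~Fliss, E.~Lun\'eville and A.~Parigaux. Contribution on transparent conditions for heterogeneous electromagnetic waveguides, in \emph{Waves 2026 Book of Abstracts}, arXiv:2607.19425.

\bibitem{Davies} E.~B. Davies. Wild spectral behaviour of anharmonic oscillators. \emph{Bull. London Math. Soc.} 32 (2000), 432--438.

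\bibitem{Delitsyn} A.~L. Delitsyn. An approach to the completeness of normal waves in a waveguide with magnetodielectric filling. \emph{Differ. Equ.} 36 (2000), 695--700.

\bibitem{DS} N.~Dunford and J.~T. Schwartz. \emph{Linear Operators, Part II}. Interscience, 1963.

\bibitem{Halla} M.~Halla. Modal bases of coaxial electromagnetic step index fibers. arXiv preprint, March 2026.

\bibitem{HallaMonk} M.~Halla and P.~Monk. On the analysis of modes in a closed electromagnetic waveguide. \emph{C. R. Math.} 362 (2024), 469--479.

\bibitem{HatanoNelson} N.~Hatano and D.~R. Nelson. Localization transitions in non-Hermitian quantum mechanics. \emph{Phys. Rev. Lett.} 77 (1996), 570--573.

\bibitem{KLP} S.~Krymskii, A.~Logunov and F.~Pagano. Eigenfunctions with double exponential rate of localization. arXiv:2501.15354.

\bibitem{Levin} B.~Ja. Levin. \emph{Distribution of Zeros of Entire Functions}. American Mathematical Society, 1980.

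\bibitem{Markus} A.~S. Markus. \emph{Introduction to the Spectral Theory of Polynomial Operator Pencils}. American Mathematical Society, 1988.

\bibitem{Marrucci} L.~Marrucci, C.~Manzo and D.~Paparo. Optical spin-to-orbital angular momentum conversion in inhomogeneous anisotropic media. \emph{Phys. Rev. Lett.} 96 (2006), 163905.

\bibitem{Meshkov} V.~Z. Meshkov. On the possible rate of decay at infinity of solutions of second order partial differential equations. \emph{Math. USSR Sb.} 72 (1992), 343--361.

\bibitem{Picard} R.~Picard. An elementary proof for a compact imbedding result in generalized electromagnetic theory. \emph{Math. Z.} 187 (1984), 151--164.

\bibitem{SheSmi} Y.~Shestopalov and Y.~Smirnov. Eigenwaves in waveguides with dielectric inclusions: completeness. \emph{Appl. Anal.} 93 (2014), 1824--1845.

\bibitem{WardPendry} A.~J. Ward and J.~B. Pendry. Refraction and geometry in Maxwell's equations. \emph{J. Mod. Opt.} 43 (1996), 773--793.

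\end{thebibliography}
\end{document}
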